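\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bG}{\boldsymbol{\Gamma}}

\begin{document}

\title{A short proof of the negative dependence criterion\\ for scrambled $(t,m,s)$-nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
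\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Wiart, Lemieux and Dong. The theorem says that scrambling a point set $P_n$ in base $b$ produces a negative lower (or upper) orthant dependent sampling scheme exactly when none of the normalized pair counts $C_b(\bk;P_n)$ exceeds 1, and that for a digital $(t,m,s)$-net this happens exactly when $t=0$. Its core is that the joint distribution function of two scrambled numbers increases with the number of leading digits they share. Self-similarity reduces this to the first digit, where it follows from the inequality $P(A\cap B)\ge P(A)+P(B)-1$. A telescoping sum then gives the result in every dimension, with the sharp constant.
\end{abstract}

\section{Introduction}

Randomized quasi-Monte Carlo methods estimate an integral over the unit cube by averaging the integrand over points that are individually uniform but mutually dependent. The scrambled nets of Owen \cite{Owe95} are a standard example. The variance of such an estimator depends only on the law of a pair of sample points, so it is natural to compare that law with the law of an independent pair.

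Lemieux \cite{Lem18} made this comparison through the notions of negative lower and upper orthant dependence (NLOD and NUOD). She showed that they lead to variance bounds valid at every sample size, and that scrambled $(0,m,2)$-nets have these properties. Wiart, Lemieux and Dong \cite{WLD21} then settled the question in all dimensions. They attached numbers $C_b(\bk;P_n)$ to a point set $P_n$ and proved that its scramble is NLOD/NUOD precisely when all these numbers are at most 1. They deduced that the digital nets with this property are those with $t=0$, and that all initial segments of $(0,s)$-sequences have it.

Several related works have followed. Different notions of negative dependence for sampling schemes are compared in \cite{WGH19}, and the Walsh expansion of the law of a scrambled pair is computed in \cite{WW21}. Unanchored boxes are treated in \cite{LW22}, and Halton sequences in \cite{DL22}. We are not aware of an earlier simplification of the proof in \cite{WLD21}, so that proof is our point of comparison.

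That proof first computes the joint density of a scrambled pair and views it as a functional on $\ell^1(\N^s)$. It then uses shift operators and power series to expand certain vectors of volumes. The main difficulty is to show that the coefficients of the expansion are non-negative. This is \cite[Lemma 2.5]{WLD21}, whose proof starts from a three-branch area formula taken from \cite{Lem18} and works through seven cases in an appendix.

In the present paper we read this non-negativity as an inequality $F_i\le F_{i+1}$ between bivariate distribution functions. The key observation is that $F_{i+1}$ is obtained from $F_i$ by an order-preserving operation that does not depend on $i$. Hence only $F_0\le F_1$ has to be checked, and this takes a few lines. The passage to $s$ dimensions is one telescoping identity, applied first to a scrambled pair and then to an independent pair. We need no density, general area formula, operators or power series, and the proofs use no result from the papers above. The theorems themselves are those of \cite{WLD21}. So are the ideas behind the easy steps, namely the test boxes for necessity, the reflection relating NLOD to NUOD, and the use of linearity and of blocks to count pairs in nets and sequences.

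Section \ref{sec:prel} fixes the definitions. Section \ref{sec:joint} proves the one-dimensional inequality, and Section \ref{sec:dep} derives the main theorems from it. We end with brief comments in Section \ref{sec:conc}.

\section{Preliminaries}
\label{sec:prel}

We recall first the point sets and their randomization, and then the dependence properties at stake. Throughout, $b\ge2$, $s\ge1$ and $n\ge2$ are integers and $\N=\{0,1,\ldots\}$. Inequalities between vectors are componentwise, and $|\bk|=k_1+\cdots+k_s$. As in \cite{WLD21}, we consider point sets $P_n=\{\bV_1,\ldots,\bV_n\}\subseteq[0,1)^s$ in which \emph{no two points agree in any coordinate}.

\subsection{Background on nets and scrambling}

For $\bk\in\N^s$, the \emph{elementary $\bk$-intervals} are the $b^{|\bk|}$ boxes
\[
\prod_{j=1}^s\big[a_jb^{-k_j},(a_j+1)b^{-k_j}\big),\qquad a_j\in\{0,\ldots,b^{k_j}-1\}.
\]
A set of $b^m$ points is a \emph{$(t,m,s)$-net in base $b$} if each elementary $\bk$-interval with $|\bk|=m-t$ holds $b^t$ of them. We always take $t$ as small as possible. A sequence is a \emph{$(0,s)$-sequence in base $b$} if, for every $m$, cutting it into consecutive blocks of $b^m$ terms yields $(0,m,s)$-nets. For prime $b$, a net is \emph{digital} if there are matrices $G_1,\ldots,G_s\in\F_b^{m\times m}$ such that its points are indexed by $\ba\in\F_b^m$ and the $j$th coordinate of the point with index $\ba$ has base $b$ digits $G_j\ba$.

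The assumption of distinct coordinates holds whenever the one-dimensional projections of $P_n$ are $(0,m,1)$-nets. In particular, it is automatic for $(0,m,s)$-nets, and hence for initial segments of $(0,s)$-sequences.

For $x,y\in[0,1)$, let
\[
\gamma_b(x,y)=\sup\{i\in\N:\lfloor b^ix\rfloor=\lfloor b^iy\rfloor\}
\]
be their number of common leading digits. For $\bx,\by\in[0,1)^s$, put $\bg_b(\bx,\by)=(\gamma_b(x_j,y_j))_{j=1}^s$. Thus $\bg_b(\bx,\by)\ge\bk$ says that $\bx$ and $\by$ share an elementary $\bk$-interval. For $i\in\N$ and $\bi\in\N^s$, let
\[
D_i=\{(x,y):\gamma_b(x,y)=i\},\qquad D^s_{\bi}=\{(\bx,\by):\bg_b(\bx,\by)=\bi\}.
\]
A pair $(\bX,\bY)$ is uniform on $D^s_{\bi}$ exactly when the pairs $(X_j,Y_j)$ are independent and uniform on the respective sets $D_{i_j}$.

\begin{defi}\label{def:scr}
A random point set $\tilde P_n=\{\bU_1,\ldots,\bU_n\}$ is a \emph{base $b$-digital scramble} of $P_n$ if, for all $l\ne l'$, the pair $(\bU_l,\bU_{l'})$ is uniform on $D^s_{\bi}$ with $\bi=\bg_b(\bV_l,\bV_{l'})$.
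\end{defi}

This is the form of the definition used in the proofs of \cite{WLD21}; see Remark 2.2 there, and \cite[Section 2.2]{WW21}. Nested uniform scrambling and affine matrix scrambling, applied independently to the $s$ coordinates, are the usual examples \cite{Owe95,Owe03}.

\subsection{Dependence concepts}

Let $(I,J)$ be a uniformly chosen ordered pair of distinct indices, independent of the scramble. For $\bx,\by\in[0,1]^s$, put
\[
H(\bx,\by)=P(\bU_I\le\bx,\ \bU_J\le\by),\qquad T(\bx,\by)=P(\bU_I>\bx,\ \bU_J>\by).
\]
(Averaging only over $I<J$, as in \cite{WLD21}, gives the same functions because $D^s_{\bi}$ is symmetric.) The scheme $\tilde P_n$ is \emph{NLOD} if $H(\bx,\by)\le\prod_jx_jy_j$ for all $\bx,\by$. It is \emph{NUOD} if $T(\bx,\by)\le\prod_j(1-x_j)(1-y_j)$ for all $\bx,\by$.

\section{The joint distribution of two scrambled numbers}
\label{sec:joint}

Cut $[0,1)^2$ into $b^2$ equal squares. Then $D_0$ is the union of the $b(b-1)$ off-diagonal squares, and $D_{i+1}$ consists of one scaled copy of $D_i$ in each of the $b$ diagonal squares. Let $(X,Y)$ be uniform on $D_i$. By induction on $i$, this description shows that $X$ and $Y$ are uniform on $[0,1)$, and that $(Y,X)$ and $(1-X,1-Y)$ have the same law as $(X,Y)$. It also shows that the distribution functions
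\[
F_i(x,y)=P(X\le x,\ Y\le y),\qquad (x,y)\in\R^2,
\]
satisfy
\begin{equation}\label{eq:rec}
F_{i+1}(x,y)=\frac1b\sum_{c=0}^{b-1}F_i(bx-c,\,by-c).
\end{equation}

\begin{lemma}\label{lem:mono}
For every $i\in\N$ we have $F_i\le F_{i+1}$ on $\R^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:rec}, $F_i\le F_{i+1}$ implies $F_{i+1}\le F_{i+2}$. So it suffices to prove $F_0(x,y)\le F_1(x,y)$. Both laws are symmetric and carried by the unit square, so we may assume $0\le x\le y\le1$. Write
\[
bx=a+u,\qquad by=a+v,\qquad\text{with } a\in\{0,\ldots,b-1\},\quad 0\le u\le1,\quad v\ge u.
\]
In \eqref{eq:rec}, the terms with $c<a$ equal 1 and those with $c>a$ vanish. Hence
\[
bF_1(x,y)=a+F_0(u,v).
\]

If $v\ge1$, then $F_0(u,v)=u$, so $F_1(x,y)=x\ge F_0(x,y)$.

If $v<1$, then the part of $D_0$ in $[0,x]\times[0,y]$ consists of $a(a-1)$ whole squares, a fraction $u$ of each of $a$ further squares, and a fraction $v$ of each of $a$ others. The inequality $P(A\cap B)\ge P(A)+P(B)-1$ gives $F_0(u,v)\ge u+v-1$. Since $0\le a\le b-1$, we get
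\[
bF_0(x,y)=\frac{a}{b-1}\,(a+u+v-1)\le\frac{a}{b-1}\,\big(a+F_0(u,v)\big)\le bF_1(x,y).\qedhere
\]
\end{proof}

\begin{remark}
The area $V_i$ of $D_i\cap([0,x]\times[0,y])$ is $(b-1)b^{-i-1}F_i(x,y)$. Lemma \ref{lem:mono} is therefore equivalent to the inequality $bV_{i+1}\ge V_i$, to which the appendix of \cite{WLD21} is devoted. The tools used here are classical in the theory of copulas \cite{Nel06}: the operation \eqref{eq:rec} is an ordinal sum, and the two estimates for $F_0$ are the Fr\'echet--Hoeffding bounds.
\end{remark}

\section{Negative dependence of scrambled point sets}
\label{sec:dep}

We first introduce the numbers $C_b(\bk;P_n)$ and estimate them for nets and sequences. We then express $H$ in terms of them and read off the main theorems.

\subsection{The $C_b(\bk;P_n)$ values}

Let $\bG=\bg_b(\bV_I,\bV_J)$. This random vector takes finitely many values, all in $\N^s$. The probability $P(\bG\ge\bk)$ is the proportion of the $n(n-1)$ ordered pairs of distinct points of $P_n$ that share an elementary $\bk$-interval. The definition given in \cite{WLD21} can thus be stated as follows.

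\begin{defi}
For $\bk\in\N^s$, let $C_b(\bk;P_n)=b^{|\bk|}P(\bG\ge\bk)$. The set $P_n$ is \emph{completely quasi-equidistributed (c.q.e.) in base $b$} if all these numbers are at most 1.
\end{defi}

\begin{prop}\label{prop:cqe}
In base $b$, every $(0,m,s)$-net and every initial segment of a $(0,s)$-sequence is c.q.e. A digital $(t,m,s)$-net with $t>0$ is not.
\end{prop}

\begin{proof}
Fix $\bk$ and let $q=b^{|\bk|}$. In the first two cases, each elementary $\bk$-interval holds at most $\lceil n/q\rceil$ points. Indeed, for a $(0,m,s)$-net it holds $n/q$ points if $|\bk|\le m$, and at most one otherwise. For a sequence, the first $n$ terms lie in the first $\lceil n/q\rceil$ blocks of length $q$, and each block has one point in the interval. So each point shares its interval with at most $\lceil n/q\rceil-1\le(n-1)/q$ others, which gives $P(\bG\ge\bk)\le1/q$.

For a digital net with $t>0$, there is a $\bk$ with $|\bk|=m$ such that two points share an elementary $\bk$-interval. The interval containing the point with index $\ba$ is specified by the first $k_j$ entries of $G_j\ba$ for $j=1,\ldots,s$. This is a linear function of $\ba$, and its kernel is non-trivial. Hence \emph{every} point shares its interval with another, and $C_b(\bk;P_n)\ge b^m/(n-1)>1$.
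\end{proof}

\subsection{A comparison with independent points}

The next statement contains the decomposition of \cite[Theorem 4.13]{WLD21}. The telescoping step in its proof is the standard way of using the upper orthant order; see \cite[Section 6.G]{SS07}.

\begin{thm}\label{thm:dec}
Let $\tilde P_n$ be a base $b$-digital scramble of $P_n$, and let $\bx,\by\in[0,1]^s$. There are numbers $t_{\bk}\ge0$, depending on $b,\bx,\by$ but not on $P_n$, such that
\begin{equation}\label{eq:dec}
H(\bx,\by)=\sum_{\bk\in\N^s}t_{\bk}\,C_b(\bk;P_n)
\qquad\text{and}\qquad
\prod_{j=1}^sx_jy_j=\sum_{\bk\in\N^s}t_{\bk}.
\end{equation}
Moreover, for $\bk\in\N^s$ and $\bz=(b^{-k_1},\ldots,b^{-k_s})$,
\begin{equation}\label{eq:sharp}
H(\bz,\bz)=C_b(\bk;P_n)\prod_{j=1}^sz_j^2.
\end{equation}
\end{thm}

\begin{proof}
With the convention $F_{-1}=0$, put
\[
w_{\bk}=\prod_{j=1}^s\big(F_{k_j}(x_j,y_j)-F_{k_j-1}(x_j,y_j)\big),\qquad t_{\bk}=b^{-|\bk|}w_{\bk}.
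\]
These numbers are non-negative by Lemma \ref{lem:mono}. If $(\bX,\bY)$ is uniform on $D^s_{\bi}$, then telescoping in each coordinate gives
\[
P(\bX\le\bx,\ \bY\le\by)=\prod_{j=1}^sF_{i_j}(x_j,y_j)=\sum_{\bk\le\bi}w_{\bk}.
\]
Now let the law of $(\bX,\bY)$ be any mixture of the uniform laws on the sets $D^s_{\bi}$. Averaging over $\bi$ and exchanging sums of non-negative terms, we obtain
\begin{equation}\label{eq:mix}
P(\bX\le\bx,\ \bY\le\by)=\sum_{\bk\in\N^s}w_{\bk}\,P\big(\bg_b(\bX,\bY)\ge\bk\big).
\end{equation}

By Definition \ref{def:scr}, the law of $(\bU_I,\bU_J)$ is such a mixture, and $\bg_b(\bU_I,\bU_J)=\bG$ almost surely. For this pair, \eqref{eq:mix} is the first identity in \eqref{eq:dec}. The law of two independent uniform points is also such a mixture, because the sets $D^s_{\bi}$ partition $[0,1)^{2s}$ up to a null set. Two such points share an elementary $\bk$-interval with probability $b^{-|\bk|}$, so for them \eqref{eq:mix} is the second identity.

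Finally, the box $[\mathbf 0,\bz)$ is an elementary $\bk$-interval. Almost surely, it contains both $\bU_I$ and $\bU_J$ if and only if it contains $\bU_I$ and $\bG\ge\bk$. Given $(I,J)$, the vector $\bG$ is fixed and $\bU_I$ is uniform. Hence $H(\bz,\bz)=b^{-|\bk|}P(\bG\ge\bk)$, which is \eqref{eq:sharp}.
\end{proof}

We now obtain the main results, Theorems 4.16--4.18 of \cite{WLD21}.

\begin{thm}\label{thm:main}
Let $P_n\subseteq[0,1)^s$ be a point set in which no two points agree in any coordinate, and let $\tilde P_n$ be a base $b$-digital scramble of it. The least constant $C$ such that
\[
H(\bx,\by)\le C\prod_{j=1}^sx_jy_j\qquad\text{for all }\bx,\by\in[0,1]^s
\]
is $\max_{\bk}C_b(\bk;P_n)$. Furthermore, the following are equivalent:
\begin{enumerate}
\item $P_n$ is c.q.e.\ in base $b$;
\item $\tilde P_n$ is NLOD;
\item $\tilde P_n$ is NUOD.
\end{enumerate}
\end{thm}

\begin{proof}
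The maximum exists because $\bG$ is bounded. It is an admissible constant by \eqref{eq:dec}, and no smaller one is admissible by \eqref{eq:sharp}. In particular, 1 and 2 are equivalent. By the reflection symmetry noted at the start of Section \ref{sec:joint}, the pair $(\mathbf 1-\bU_I,\mathbf 1-\bU_J)$ has the same law as $(\bU_I,\bU_J)$. Its marginals are continuous, so $T(\bx,\by)=H(\mathbf 1-\bx,\mathbf 1-\by)$. Hence 2 and 3 are equivalent.
\end{proof}

\begin{thm}\label{thm:nets}
Let $\tilde P_n$ be a base $b$-digital scramble of $P_n$.
\begin{enumerate}
\item If $P_n$ is a digital $(t,m,s)$-net in base $b$ whose one-dimensional projections are $(0,m,1)$-nets, then $\tilde P_n$ is NLOD/NUOD if and only if $t=0$.
\item If $P_n$ is any $(0,m,s)$-net in base $b$, or consists of the first $n$ terms of a $(0,s)$-sequence in base $b$, then $\tilde P_n$ is NLOD and NUOD.
\end{enumerate}
\end{thm}

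\begin{proof}
Combine Theorem \ref{thm:main} with Proposition \ref{prop:cqe}.
\end{proof}

\begin{remark}
The comparison result \cite[Corollary 4.14]{WLD21} also follows. The function $H$ of $P_n$ is everywhere at most that of a second set $P_n'$ if and only if $C_b(\bk;P_n)\le C_b(\bk;P_n')$ for all $\bk$. The ``if'' part comes from \eqref{eq:dec}, since the $t_{\bk}$ do not depend on the point set. The ``only if'' part comes from \eqref{eq:sharp}.
\end{remark}

\section{Conclusion}
\label{sec:conc}

We have derived the criterion of Wiart, Lemieux and Dong from two facts. A scrambled pair and an independent pair differ only in the law of their vector of shared digit counts, and each further shared digit can only increase the probability of a lower orthant. Since Lemma \ref{lem:mono} is applied to one coordinate at a time, Theorems \ref{thm:dec} and \ref{thm:main} keep the same proofs when coordinate $j$ has its own base $b_j$, with $\prod_jb_j^{k_j}$ in place of $b^{|\bk|}$. This is the setting considered for Halton sequences in \cite{DL22}. Our argument concerns boxes anchored at $\mathbf 0$ or $\mathbf 1$. It would be interesting to know whether the recursion \eqref{eq:rec} also shortens the analysis of unanchored boxes in \cite{LW22}.

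\end{document}
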